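\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\title[Geometries determined by one distance]
{Teichm\"uller spaces and Hilbert geometries are determined by one distance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\newcommand\teich{\mathcal{T}}
\newcommand\Ext{\operatorname{Ext}}
\newcommand\tr{\operatorname{tr}}
\newcommand\gap[2]{\langle #1, #2\rangle}
\newcommand\cC{\overline C}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{plain}
\newtheorem*{introA}{Theorem~\ref{thm:teich}}
\newtheorem*{introB}{Theorem~\ref{thm:hilbert}}
\newtheorem*{introC}{Theorem~\ref{thm:triangle}}
\renewcommand{\theenumi}{(\roman{enumi})}
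\renewcommand{\labelenumi}{\theenumi}
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
We solve the bijective form of Aleksandrov's problem on conservative distances
for Teichm\"uller spaces and for Hilbert geometries of finite dimension at
least two: a bijection that preserves one distance in both directions is an
isometry. This strengthens Royden's theorem. The target may be any proper
space with extendable geodesics and connected spheres, except when the source
is the Hilbert geometry of a triangle.
\end{abstract}
\maketitle

\section{Introduction}

Beckman and Quarles~\cite{BQ} discovered that a map of Euclidean space of
dimension at least two into itself is an isometry as soon as it preserves one
positive distance. Aleksandrov~\cite{Al} raised the problem of finding the
metric spaces in which one distance determines all the others. For bijections,
the answer is positive in proper, geodesically complete spaces that are
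connected at infinity and non-positively curved. This is due to
Berestovskii~\cite{Be} when the curvature has a negative upper bound, and to
Andreev for CAT(0) spaces~\cite{An1} and for spaces of non-positive curvature
in the sense of Busemann~\cite{An2}.

Here we settle the bijective problem for Teichm\"uller spaces and Hilbert
geometries, which satisfy no such curvature condition.

Let $r>0$. We say that a bijection $f\colon X\to Y$ between metric spaces
\emph{conserves} $r$ if it carries one of the three relations
\begin{align*}
d(x,y)=r,\qquad d(x,y)\le r,\qquad d(x,y)<r
\end{align*}
on $X$ onto the corresponding relation on $Y$. Nothing is assumed about
continuity. Such a map need not be an isometry: in the plane with the supremum
norm, $(x_1,x_2)\mapsto(\phi(x_1),x_2)$ conserves $r$ whenever $\phi$ is a
homeomorphism of $\R$ satisfying $\phi(s+r)=\phi(s)+r$.

We call a metric space \emph{admissible} if it is proper, it has more than one
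point, every two of its points lie on a bi-infinite geodesic, and its spheres
are connected. All the spaces in the following theorems are admissible.

Let $S$ be an oriented surface of genus $g$ with $n$ punctures, where
$3g-3+n\ge1$, and let $\teich(S)$ be its Teichm\"uller space with the
Teichm\"uller metric.

\begin{introA}
Every bijection from $\teich(S)$ onto an admissible space that conserves some
$r>0$ is an isometry.
\end{introA}

Suppose that $3g-3+n\ge2$ and $(g,n)\ne(1,2)$. By Royden~\cite{Ro} and
Earle--Kra~\cite{EK}, the isometries of $\teich(S)$ are induced by
homeomorphisms of $S$. The same is therefore true of all automorphisms of the
abstract graph in which two points of $\teich(S)$ are joined when they are at
distance~$r$.

By a Hilbert geometry we shall mean the Hilbert metric on a bounded open convex
subset of $\R^m$, with $m\ge2$. The boundary is not required to be smooth or
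strictly convex.

\begin{introB}
Let $X$ be a Hilbert geometry whose domain is not a triangle. Every bijection
from $X$ onto an admissible space that conserves some $r>0$ is an isometry.
\end{introB}

The triangle really is an exception, but it ceases to be one when the target is
also a Hilbert geometry.

\begin{introC}
Every bijection between two Hilbert geometries that conserves some $r>0$ is an
isometry. On the other hand, for each $r>0$, the Hilbert geometry of a triangle
has a non-isometric bijection onto an admissible space that conserves $r$.
\end{introC}

Our method is to compare the Busemann functions of the source and the target.
A bijection conserving $r$ maps horoballs to horoballs. It therefore preserves
each \emph{singleton} Busemann function up to a reparametrisation of its
values, and most of the work lies in showing that these reparametrisations are
trivial. In Teichm\"uller space this comes from intersection numbers of curves.
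In a Hilbert geometry the singletons are not enough, and we study a flow that
the target metric induces on the faces of the domain.

Let us describe the closest earlier work. Andreev's theorem applies to our
spaces only when they are real hyperbolic spaces, by results of
Masur~\cite{Ma} and Kelly--Straus~\cite{KS}. His proof already uses the
preservation of horospheres. Our Lemma~\ref{lem:balls} adapts an argument of
Rassias and \v Semrl~\cite{RS} for normed spaces, and the cycles of tangent
horoballs in Lemma~\ref{lem:cycle} go back to Otal's description of the cross
ratio~\cite{Ot}. The Hilbert geometry of a simplex is a normed space, so its
self-maps are covered by the classification of step-isometries
in~\cite{BBGLW}. For self-maps of $\teich(S)$ in complex dimension at least
two, quasi-isometric rigidity~\cite{Bo,EMR} gives a bounded distance from an
isometry; we do not use this. Singleton Busemann points were used to study
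isometries in~\cite{LW,W-inf}, and we rely on Walsh's descriptions of the
Busemann points of both geometries~\cite{W-hil,W-inf,W-teich}. We know of no
earlier treatment of Aleksandrov's problem for either family. Arbitrary
non-bijective maps are not considered here.

Section~\ref{sec:prelim} collects facts about Busemann functions. In
section~\ref{sec:two}, we compare two admissible metrics that agree at one
distance, and in section~\ref{sec:teich} we deduce Theorem~\ref{thm:teich}.
The flow on the faces of a Hilbert geometry is constructed in
section~\ref{sec:flow} and used in section~\ref{sec:hilbert} to prove
Theorem~\ref{thm:hilbert}. The triangle is treated in
section~\ref{sec:triangle}.

\section{Preliminaries}
\label{sec:prelim}

\subsection{Busemann functions}

Let $(X,d)$ be admissible. A \emph{line} is an isometric embedding of $\R$
in $X$.

\begin{definition}
A function $b\colon X\to\R$ is a \emph{Busemann function} if it is the
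pointwise limit of a non-increasing sequence of functions $d(\cdot,y_k)-r_k$,
with $r_k\to\infty$. Its \emph{horoball} is the set $\{b<0\}$.
\end{definition}

The sequence is non-increasing exactly when
\begin{align}
\label{eq:nested}
d(y_k,y_{k+1})\le r_{k+1}-r_k,\qquad\text{for all $k$},
\end{align}
and then the horoball is the increasing union of the open balls of centre $y_k$
and radius $r_k$. Busemann functions are $1$-Lipschitz.

Up to additive constants, these functions are the Busemann points of
Rieffel~\cite{Ri}. Indeed, by~\cite[Section~2]{W-inf}, the points $y_k$ form an
almost-geodesic based at $o$ precisely when the functions
$d(\cdot,y_k)-d(o,y_k)$ are non-increasing up to errors tending to zero. Along
a subsequence, these errors can be absorbed into the constants $r_k$.

We define the \emph{gap} between two Busemann functions by
\begin{align*}
\gap{b_1}{b_2}:=\inf_X\,(b_1+b_2)\in[-\infty,\infty).
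\end{align*}

\begin{lemma}
\label{lem:horoballs}
Let $b_1$ and $b_2$ be Busemann functions, with horoballs $A_1$ and $A_2$.
\begin{enumerate}
\item $A_1\subset A_2$ if and only if $b_1\ge b_2$. In particular, a Busemann
function is determined by its horoball.
\item $A_1$ and $A_2$ are disjoint if and only if $\gap{b_1}{b_2}\ge0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $b$ be the limit of $d(\cdot,y_k)-r_k$, and let $x\in X$. Take lines that
pass through $x$ at time $0$ and through $y_k$ at a positive time. Since $X$ is
proper, a subsequence of them converges to a line $\ell$, and
$b(\ell(t))=b(x)-t$ for all $t\in\R$.

It follows that $b(x)$ is the distance from $x$ to the horoball if $b(x)\ge0$,
and minus the distance from $x$ to the complement of the horoball otherwise.
This gives~(i).

If $A_1$ meets $A_2$, then the gap is negative. Conversely, suppose that
$b_1(x)+b_2(x)<0$, with, say, $b_2(x)<0$. Choose $t\ge0$ such that
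$b_1(x)<t<-b_2(x)$, and let $\ell$ be the line constructed above for $b_1$.
Then $\ell(t)$ lies in both horoballs.
\end{proof}

\subsection{Parts and singletons}

Two Busemann functions belong to the same \emph{part} if their difference is
bounded. This is equivalent to their being at finite distance in the detour
metric; see~\cite[Section~2]{W-inf}. We call $b$ a \emph{singleton} if its part
consists of the functions $b+s$, with $s\in\R$.

\subsection{Pexider's equation}

We shall use the following classical fact several times.

\begin{lemma}
\label{lem:pexider}
Let $g$, $g_1$, $g_2$ be continuous functions such that
$g(s+t)=g_1(s)+g_2(t)$ for all $(s,t)$ near $(s_0,t_0)$. Then $g$ is affine
near $s_0+t_0$.
\end{lemma}

\begin{proof}
Take a difference in $s$ and then one in $t$. This shows that
$g(a+2h)-2g(a+h)+g(a)=0$ for $a$ near $s_0+t_0$ and $h$ small. The continuous
solutions of this equation are affine.
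\end{proof}

\section{Two metrics that agree at one distance}
\label{sec:two}

Given a bijection conserving $r$ between admissible spaces, we use it to pull
back the metric of the target. So, throughout this section, $d$ and $d'$ are
admissible metrics on one set $X$, and the identity map conserves $r$. We seek
conditions under which $d=d'$.

\begin{lemma}
\label{lem:balls}
For each positive integer $k$, the metrics $d$ and $d'$ have the same open
balls and the same closed balls of radius $kr$.
\end{lemma}

\begin{proof}
By rescaling, we may take $r=1$. Since both metrics are geodesic, it is enough
to treat $k=1$. There are three cases.

Suppose that the relation $d=1$ is conserved. Let $t:=d(x,y)\le2$. A line
through $x$ and $y$ meets the unit sphere about $x$ in two points, at distances
$|t-1|\le1$ and $t+1\ge1$ from $y$. The sphere is connected, and so it contains
a point at distance $1$ from $y$. Thus, $d(x,y)\le2$ if and only if some point
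is at distance $1$ from both $x$ and $y$. The same line shows that
$d(x,y)\le1$ if and only if every point at distance $1$ from $x$ is within
distance $2$ of $y$. These descriptions hold for $d'$ too. Hence $d\le1$ is
conserved, and so is $d<1$.

Suppose that $d<1$ is conserved. Then so is $d<2$. Using a line again, we see
that $d(x,y)\le1$ if and only if the open unit ball about $y$ lies in the open
ball of radius $2$ about $x$. Hence $d\le1$ is conserved.

Finally, suppose that $d\le1$ is conserved. Fix $y\in X$ and
$\epsilon\in(0,1)$. Each point $z$ of the compact set
$\{\epsilon\le d(y,\cdot)\le1\}$ lies in the open unit ball about some $w$ with
$d(y,w)=1+\epsilon/2$, namely a point on a line through $y$ and $z$. This set
is therefore covered by finitely many closed unit balls that miss $y$. Removing
them from the closed unit ball about $y$ leaves a $d'$-neighbourhood of $y$ on
which $d(y,\cdot)<\epsilon$. By symmetry, the two topologies agree. For either
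metric, the open unit ball is the interior of the closed one, and so $d<1$ is
conserved.
\end{proof}

\begin{proposition}
\label{prop:correspondence}
There is a bijection $b\mapsto b'$ from the Busemann functions of $d$ to those
of $d'$ such that $b$ and $b'$ have the same horoball. It satisfies
$(b+r)'=b'+r$ and $|b'-b|<r$. Moreover,
\begin{align*}
b_1\le b_2\iff b_1'\le b_2',
\qquad\text{and}\qquad
\gap{b_1}{b_2}\ge0\iff\gap{b_1'}{b_2'}\ge0.
\end{align*}
\end{proposition}

\begin{proof}
Let $b$ be the limit of the non-increasing sequence $d(\cdot,y_k)-r_k$. We
first arrange that the $r_k$ are multiples of $r$. Pass to a subsequence so
that each interval $[r_k,r_{k+1}]$ contains a multiple $m_k$ of $r$.
By~\eqref{eq:nested}, a geodesic from $y_k$ to $y_{k+1}$ contains a point $z_k$
with $d(y_k,z_k)\le m_k-r_k$ and $d(z_k,y_{k+1})\le r_{k+1}-m_k$. The function
$d(\cdot,z_k)-m_k$ lies between the $k$th and $(k+1)$th terms of the sequence.
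So we may replace $(y_k,r_k)$ with $(z_k,m_k)$.

By Lemma~\ref{lem:balls}, condition~\eqref{eq:nested} now holds for $d'$ as
well. Also, the limit $b'$ of $d'(\cdot,y_k)-r_k$ satisfies
$\{b'<jr\}=\{b<jr\}$ for all $j\in\Z$. In particular, $|b'-b|<r$, and $b'$ is a
Busemann function of $d'$. The roles of the metrics can be exchanged, and the
remaining assertions follow from Lemma~\ref{lem:horoballs}.
\end{proof}

Observe that the correspondence maps parts onto parts.

\begin{definition}
A Busemann function $b$ of $d$ is \emph{rigid} if $(b+s)'=b'+s$ for all
$s\in\R$.
\end{definition}

If $b$ is rigid, then $b$ and $b'$ have the same sublevel sets, and so $b'=b$.

\begin{lemma}
\label{lem:enough}
Suppose that $d(x,y)=\sup\{b(x)-b(y)\mid\text{$b$ is rigid}\}$ for all $x$
and~$y$. Then $d=d'$.
\end{lemma}

\begin{proof}
Rigid functions are $1$-Lipschitz for $d'$, and so $d\le d'$. Given $x$ and
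$y$, follow a $d'$-line from $x$ through $y$ to a point $z$ such that
$d'(x,z)$ is a multiple of $r$. By Lemma~\ref{lem:balls},
\begin{align*}
d'(x,z)=d(x,z)\le d(x,y)+d(y,z)\le d'(x,y)+d'(y,z)=d'(x,z).
\end{align*}
Hence $d(x,y)=d'(x,y)$.
\end{proof}

We now look at what happens to a singleton.

\begin{lemma}
\label{lem:chi}
Let $b$ be a singleton of $d$. Then $b'$ is a singleton of $d'$. There is an
increasing homeomorphism $\chi_b$ of $\R$, fixing $0$ and commuting with
translation by $r$, such that
\begin{align*}
(b-s)'=b'-\chi_b(s)\quad\text{for all $s\in\R$},
\qquad\text{and}\qquad b'=\chi_b\circ b.
\end{align*}
\end{lemma}

\begin{proof}
The part of $b$ is totally ordered, and hence so is that of $b'$. Let $c$
belong to the latter. If $c-b'$ were not constant, then $c$ would be
incomparable with $b'+t$ for any $t$ strictly between the infimum and the
supremum of $c-b'$. So $b'$ is a singleton. The correspondence is an order
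isomorphism between the two parts, and this defines $\chi_b$. The last formula
holds because $\{b<s\}=\{b'<\chi_b(s)\}$ for all $s$.
\end{proof}

For a singleton $b$, define
\begin{align*}
P(b)&:=\{c\in\R\mid\text{$\chi_b(s+c)-\chi_b(s)$ is independent of $s$}\},\\
G_{b,t}(s)&:=\chi_b^{-1}\big(\chi_b(s)-t\big),
\qquad\text{for $s,t\in\R$}.
\end{align*}
The set $P(b)$ is a closed subgroup of $\R$. It does not change when a constant
is added to $b$.

\begin{lemma}
\label{lem:rigid}
The following are equivalent for a singleton $b$:
\begin{enumerate}
\item $b$ is rigid;
\item $G_{b,t}$ is a translation for every $t\in[0,r]$;
\item $P(b)$ is not discrete.
\end{enumerate}
\end{lemma}

\begin{proof}
Rigidity means that $\chi_b$ is the identity, and so (i) implies~(ii). If (ii)
holds, then $P(b)$ contains $\chi_b^{-1}(-t)$ for every $t\in[0,r]$, which
gives~(iii). If (iii) holds, then $P(b)=\R$. So $\chi_b$ is additive and
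continuous, and it is the identity because it fixes $r$.
\end{proof}

\begin{lemma}
\label{lem:cycle}
Let $b_1,\dots,b_4$ be singletons, and write $\gamma_{ij}:=\gap{b_i}{b_j}$.
If $\gamma_{12}$ is finite, then $P(b_1)=P(b_2)$. If $\gamma_{12}$,
$\gamma_{23}$, $\gamma_{34}$, and $\gamma_{41}$ are all finite, then
\begin{align*}
\gamma_{12}-\gamma_{23}+\gamma_{34}-\gamma_{41}\in P(b_1).
\end{align*}
\end{lemma}

\begin{proof}
Write $\chi_i:=\chi_{b_i}$. If $\gamma_{12}$ is finite, then so is
$\gamma'_{12}:=\gap{b_1'}{b_2'}$. Apply
Proposition~\ref{prop:correspondence} to $b_1-s$ and $b_2-t$. We find that
$s+t\le\gamma_{12}$ if and only if $\chi_1(s)+\chi_2(t)\le\gamma'_{12}$. Thus
\begin{align*}
\chi_1(s)+\chi_2(\gamma_{12}-s)=\gamma'_{12},\qquad\text{for all $s\in\R$},
\end{align*}
which gives the first assertion.

Using this identity for the pairs $(1,2)$ and $(2,3)$, we see that $\chi_1(s)$
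differs by a constant from $\chi_3(s+\gamma_{23}-\gamma_{12})$. Using it for
$(1,4)$ and $(4,3)$, we see that it differs by a constant from
$\chi_3(s+\gamma_{34}-\gamma_{41})$. So the alternating sum lies in $P(b_3)$,
which equals $P(b_1)$.
\end{proof}

\section{Teichm\"uller spaces}
\label{sec:teich}

The Teichm\"uller distance is half the logarithm of the least quasiconformal
dilatation. By Teichm\"uller's theorem, $\teich(S)$ is proper, any two of its
points lie on a line, and its metric spheres are topological spheres of
dimension $6g-7+2n\ge1$. It is therefore admissible.

By a \emph{curve} we mean an isotopy class of essential, non-peripheral, simple
closed curves. Denote by $i(\cdot,\cdot)$ the intersection number of measured
foliations, and by $\Ext_x(F)$ the extremal length of $F$ at $x\in\teich(S)$.
We need the formulae of Kerckhoff~\cite{Ke} and Gardiner--Masur~\cite{GM}:
\begin{align}
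\label{eq:kerckhoff}
e^{2d(x,y)}
   &=\sup_{\alpha}\frac{\Ext_x(\alpha)}{\Ext_y(\alpha)}
    =\max_F\frac{\Ext_x(F)}{\Ext_y(F)},\\
\label{eq:gm}
\Ext_x(G)&=\max_F\frac{i(G,F)^2}{\Ext_x(F)}.
\end{align}
Here $\alpha$ ranges over curves and $F$ over non-zero measured foliations.

Let $q$ be a quadratic differential of unit area, with vertical and horizontal
foliations $V(q)$ and $H(q)$. Its Teichm\"uller ray $R_q$ satisfies
$\Ext_{R_q(t)}(V(q))=e^{-2t}$, and $i(V(q),H(q))=1$. Set
$b_q:=\lim_{t\to\infty}\big(d(\cdot,R_q(t))-t\big)$.

\begin{proposition}[Walsh~\cite{W-teich}]
\label{prop:walsh_teich}
Every Busemann function of $\teich(S)$ is of the form $b_q+s$, with $s\in\R$.
If $G_j$ are the indecomposable components of $V(q)$, then, for every measured
foliation $F$,
\begin{align*}
E_q(F):=\lim_{t\to\infty}e^{-2t}\Ext_{R_q(t)}(F)
    =\sum_j\frac{i(G_j,F)^2}{i(G_j,H(q))}.
\end{align*}
\end{proposition}

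By~\eqref{eq:kerckhoff}, the convergence here is monotone. The space of
projective measured foliations is compact, and so Dini's theorem gives
\begin{align}
\label{eq:bq}
e^{2b_q(x)}=\max_F\frac{E_q(F)}{\Ext_x(F)}.
\end{align}

\begin{lemma}
\label{lem:curves}
For each curve $\alpha$, the function
$e_\alpha(x):=\frac12\log\Ext_x(\alpha)$ is a singleton. For any two curves,
$\gap{e_\alpha}{e_\beta}=\log i(\alpha,\beta)$.
\end{lemma}

\begin{proof}
There is a differential $q$ of unit area with $V(q)=c\alpha$ for some $c>0$;
see~\cite{HM}. For any such $q$, we have $E_q=c^2i(\alpha,\cdot)^2$.
By~\eqref{eq:gm} and~\eqref{eq:bq}, $b_q=e_\alpha+\log c$. In particular,
$e_\alpha$ is a Busemann function.

Along the ray $R_q$, the product $\Ext(\alpha)\Ext(\beta)$ converges to
$i(\alpha,\beta)^2$. By~\eqref{eq:gm}, this product is nowhere smaller than
$i(\alpha,\beta)^2$. This proves the formula for the gap.

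Now let $q$ be any differential for which $b_q-e_\alpha$ is bounded.
By~\eqref{eq:bq}, there is a constant $K$ such that
$E_q(\beta)\le K\Ext_x(\alpha)\Ext_x(\beta)$ for all points $x$ and curves
$\beta$. Taking the infimum over $x$, we get
$E_q(\beta)\le Ki(\alpha,\beta)^2$. So $V(q)$ has zero intersection with
$\alpha$ and with every curve disjoint from $\alpha$. The only such foliations
are the multiples of $\alpha$. By the first paragraph, $b_q-e_\alpha$ is
constant.
\end{proof}

\begin{theorem}
\label{thm:teich}
Every bijection from $\teich(S)$ onto an admissible space that conserves some
$r>0$ is an isometry.
\end{theorem}

\begin{proof}
Let $d'$ be the pulled-back metric, and let $\alpha$ be a curve. Choose a curve
$\beta$ with $k:=i(\alpha,\beta)>0$. For $m\ge1$, let $\alpha_m$ be the image
of $\alpha$ under the $m$th power of the Dehn twist about $\beta$. Then
$i(\alpha_m,\beta)=k$ and $i(\alpha_m,\alpha)=mk^2$;
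see~\cite[Proposition~3.2]{FM}.

Apply Lemma~\ref{lem:cycle} to the singletons associated with $\alpha$,
$\alpha_{m+1}$, $\beta$, and $\alpha_m$, in this order. We get that
$P(e_\alpha)$ contains $\log((m+1)/m)$ for every $m$, and so it is not
discrete. By Lemma~\ref{lem:rigid}, $e_\alpha$ is rigid. Since $\alpha$ was
arbitrary, \eqref{eq:kerckhoff} and Lemma~\ref{lem:enough} show that $d=d'$.
\end{proof}

\section{A flow on the faces of a Hilbert geometry}
\label{sec:flow}

\subsection{The Busemann functions}

Let $V$ be a real vector space of finite dimension at least three, and let
$C\subset V$ be a non-empty open convex cone whose closure $\cC$ contains no
straight line. Write $v\le w$ if $w-v\in\cC$, and denote the dual cone by
$C^*$. For $v\in\cC$ and $x\in C$, set
\begin{align*}
M(v/x):=\inf\{\lambda>0\mid v\le\lambda x\}
   =\max_{\xi\in C^*\setminus\{0\}}\frac{\xi(v)}{\xi(x)}.
\end{align*}
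The Hilbert metric on the set $X$ of rays of $C$ is
$d(x,y):=\log\big(M(x/y)M(y/x)\big)$. Every Hilbert geometry arises in this
way, and its domain is a triangle when $\dim V=3$ and $\cC$ has three extreme
rays. The space $X$ is proper, its projective chords are lines, and its spheres
are boundaries of convex bodies. So it is admissible.

A non-zero element of $\cC$ or $C^*$ is called \emph{extreme} if it spans an
extreme ray. For an extreme functional $\eta$, define the face
$F_\eta:=\{v\in\cC\mid\eta(v)=0\}$, and the functions
\begin{align*}
\beta_{v,\eta}(x):=\log\big(\eta(x)M(v/x)\big),
\qquad\text{for $v\in F_\eta\setminus\{0\}$}.
\end{align*}
We have $\beta_{v,\eta}+s=\beta_{e^sv,\eta}$. For fixed $\eta$, the function
$\beta_{v,\eta}$ determines $v$, since $v\le x$ exactly when $M(v/x)\le1$.

The next statement is a special case of the description of the Busemann points
and their parts in~\cite[Sections 6--8]{W-inf}; see also~\cite{W-hil,LW}.

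\begin{proposition}
\label{prop:walsh_hilbert}
Each $\beta_{v,\eta}$ is a Busemann function. Its part consists of the
functions $\beta_{w,\eta}$ such that $v/\lambda\le w\le\lambda v$ for some
$\lambda\ge1$. In particular, it is a singleton if $v$ is extreme.
\end{proposition}

\begin{lemma}
\label{lem:gap}
We have $\gap{\beta_{u,\xi}}{\beta_{v,\eta}}=\log\big(\xi(v)\eta(u)\big)$.
\end{lemma}

\begin{proof}
The inequalities $M(u/x)\ge\eta(u)/\eta(x)$ and $M(v/x)\ge\xi(v)/\xi(x)$ give
the lower bound. For the upper bound, take $x:=u+v+\epsilon c$, with $c\in C$.
Then $M(u/x)$ and $M(v/x)$ are at most $1$, while $\xi(x)\to\xi(v)$ and
$\eta(x)\to\eta(u)$ as $\epsilon\to0$.
\end{proof}

A boundary point of $C$ is \emph{smooth} if exactly one ray of $C^*$ vanishes
on it. Such a ray is extreme. Choose one functional on each of these rays, and
let $\Lambda$ be the resulting set. We use the following facts. The first is
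immediate from the definition; for the others, see~\cite[Sections 18
and~25]{Roc}.
\begin{itemize}
\item[(a)] If $\xi,\eta\in\Lambda$ are distinct, then $\xi$ does not vanish
identically on $F_\eta$.
\item[(b)] $\cC=\{v\in V\mid\text{$\xi(v)\ge0$ for all $\xi\in\Lambda$}\}$.
In particular, $\Lambda$ spans $V^*$.
\item[(c)] Smooth points are dense in the boundary of $C$.
\item[(d)] Each face of $\cC$ is generated by the extreme vectors it contains.
\end{itemize}

\subsection{The flow}

From now until the end of section~\ref{sec:hilbert}, $d'$ is an admissible
metric on $X$ such that the identity map conserves $r$.

Let $\eta\in\Lambda$ and $t\in\R$. For $v\in F_\eta\setminus\{0\}$, the
function $\beta_{v,\eta}'+t$ lies in the part of $\beta_{v,\eta}'$. So, by
Propositions~\ref{prop:correspondence} and~\ref{prop:walsh_hilbert}, there is a
unique $\psi^\eta_t(v)\in F_\eta\setminus\{0\}$ such that
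\begin{align*}
\beta_{\psi^\eta_t(v),\eta}'=\beta_{v,\eta}'+t.
\end{align*}
The function $\beta_{v,\eta}$ is rigid if and only if $\psi^\eta_t(v)=e^tv$ for
all $t$.

If $v$ is extreme and $b:=\beta_{v,\eta}$, then Lemma~\ref{lem:chi} gives
\begin{align}
\label{eq:ray}
\psi^\eta_t(e^{-s}v)=e^{-G_{b,t}(s)}v.
\end{align}
Thus $\psi^\eta_t$ is an increasing homeomorphism of the ray through $v$.

Adding $t$ to one function and $-t$ to another does not change their gap. So,
by Proposition~\ref{prop:correspondence} and Lemma~\ref{lem:gap},
\begin{align}
\label{eq:tangent}
\xi(v)\,\eta(u)\ge1\iff
\xi\big(\psi^\eta_t(v)\big)\,\eta\big(\psi^\xi_{-t}(u)\big)\ge1,
\end{align}
for all $\xi,\eta\in\Lambda$ and all non-zero $u\in F_\xi$ and $v\in F_\eta$.

Let $\xi$ and $\eta$ be distinct elements of $\Lambda$. By (a) and~(d), there
are extreme vectors $u\in F_\xi$ and $v\in F_\eta$ with $\eta(u)>0$ and
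$\xi(v)>0$. For every such choice, the singletons $\beta_{u,\xi}$ and
$\beta_{v,\eta}$ have finite gap. By Lemmas~\ref{lem:rigid}
and~\ref{lem:cycle}, the singletons obtained in this way are either all rigid
or all non-rigid. In the former case we call $\{\xi,\eta\}$ a \emph{rigid
pair}.

\begin{lemma}
\label{lem:coordinates}
Let $\xi,\eta\in\Lambda$ be distinct. For each $t$, there is an increasing
homeomorphism $g_t$ of $[0,\infty)$ such that
\begin{align*}
\xi\big(\psi^\eta_t(v)\big)=g_t(\xi(v)),
\qquad\text{for all $v\in F_\eta\setminus\{0\}$}.
\end{align*}
The pair $\{\xi,\eta\}$ is rigid if and only if every $g_t$ is linear, and in
this case $g_t(a)=e^ta$.
\end{lemma}

\begin{proof}
Take an extreme vector $u\in F_\xi$ with $\eta(u)=1$. Define $g_t(0):=0$, and
\begin{align*}
g_t(a):=\frac{1}{\eta\big(\psi^\xi_{-t}(u/a)\big)},
\qquad\text{for $a>0$}.
\end{align*}
By~\eqref{eq:ray}, this is an increasing homeomorphism.
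By~\eqref{eq:tangent}, for each $a>0$, we have $\xi(v)\ge a$ if and only if
$\xi(\psi^\eta_t(v))\ge g_t(a)$. This proves the formula. To obtain the last
assertion, restrict it to an extreme ray of $F_\eta$ on which $\xi$ is
positive, and use~\eqref{eq:ray} and Lemma~\ref{lem:rigid}.
\end{proof}

\section{Hilbert geometries determined by one distance}
\label{sec:hilbert}

We show, in three steps, that a non-rigid pair can occur only in a triangle.
The first step splits an extreme ray off the face $F_\eta$.

\begin{lemma}
\label{lem:split}
Suppose that the pair $\{\xi,\eta\}$ is not rigid. Then there is an extreme
vector $v\in F_\eta$ with $\xi(v)=1$, such that
\begin{align*}
F_\eta=[0,\infty)\,v+(F_\xi\cap F_\eta).
\end{align*}
Moreover, each $\zeta\in\Lambda$ either vanishes at $v$ or is a positive
multiple of $\xi$ on $F_\eta$.
\end{lemma}

\begin{proof}
Let $U$ be the linear span of $F_\eta$. Let $\Lambda_1$ be the set of those
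$\zeta\in\Lambda\setminus\{\eta\}$ whose restriction to $U$ is not proportional
to that of $\xi$.

Suppose that $\xi=\sum_{i=1}^kc_i\zeta_i$ on $U$, with $\zeta_i\in\Lambda_1$.
Taking $k$ minimal, we have that $k\ge2$, the $c_i$ are non-zero, and the
$\zeta_i$ are linearly independent on $U$. Fix $t$. Let $g$ and $g_i$ be the
homeomorphisms given by Lemma~\ref{lem:coordinates} for $\xi$ and $\zeta_i$,
respectively. Evaluating the linear relation at $\psi^\eta_t(w)$, we get
\begin{align*}
g\Big(\sum_ic_ia_i\Big)=\sum_ic_ig_i(a_i),
\qquad\text{where $a_i:=\zeta_i(w)$}.
\end{align*}
As $w$ ranges over the relative interior of $F_\eta$, the point
$(a_1,\dots,a_k)$ ranges over an open subset of $\R^k$, and $\xi(w)$ takes
every positive value. By Lemma~\ref{lem:pexider}, $g$ is locally affine on
$(0,\infty)$, and hence linear. As $t$ was arbitrary, the pair is rigid,
contrary to our assumption.

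So there is a vector $v\in U$ with $\xi(v)=1$ on which all of $\Lambda_1$
vanishes. By~(a), the elements of $\Lambda\setminus\Lambda_1$ other than $\eta$
are positive multiples of $\xi$ on $U$. It now follows from~(b) that $v$ lies
in $F_\eta$, and that $w-\xi(w)v$ lies in $F_\xi\cap F_\eta$ for every
$w\in F_\eta$. This gives the decomposition. The decomposition is direct, and
$F_\eta$ is a face, so $v$ is extreme.
\end{proof}

The second step splits two extreme rays off the whole cone.

\begin{lemma}
\label{lem:summands}
Suppose that the pair $\{\xi,\eta\}$ is not rigid. Then there are extreme
vectors $u$ and $v$, with $\eta(u)=\xi(v)=1$, such that every element of
$\Lambda\setminus\{\eta\}$ vanishes at $u$ and every element of
$\Lambda\setminus\{\xi\}$ vanishes at $v$.
\end{lemma}

\begin{proof}
Let $Z:=F_\xi\cap F_\eta$, and let $\Lambda_0$ be the set of elements of
$\Lambda$ that vanish on $Z$. Let $W$ be the common kernel of the elements of
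$\Lambda\setminus\Lambda_0$. By~(b), $Z\cap W=\{0\}$.

We claim that, for each $\zeta\in\Lambda_0$, there is an extreme vector
$v_\zeta\in W$ such that
\begin{itemize}
\item $F_\zeta=[0,\infty)\,v_\zeta+Z$;
\item every element of $\Lambda_0\setminus\{\zeta\}$ is positive at $v_\zeta$;
\item the singleton $\beta_{v_\zeta,\zeta}$ is not rigid.
\end{itemize}
For $\zeta=\eta$, take the vector given by Lemma~\ref{lem:split}. It lies in
$W$, because a functional that does not vanish on $Z$ is not a multiple of
$\xi$ on $F_\eta$. The second property then follows from~(a), and the third
from the definition of a rigid pair. Now let
$\zeta\in\Lambda_0\setminus\{\eta\}$. Since $\zeta(v_\eta)>0$, the pair
$\{\eta,\zeta\}$ is not rigid, and $F_\eta\cap F_\zeta=Z$. So the same
argument, with $(\eta,\zeta)$ in place of $(\xi,\eta)$, produces $v_\zeta$.

Observe that the vectors $v_\zeta$ are pairwise non-proportional, and that
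\begin{align}
\label{eq:rays}
F_\zeta\cap W=[0,\infty)\,v_\zeta,\qquad\text{for all $\zeta\in\Lambda_0$}.
\end{align}
It remains to show that $\Lambda_0=\{\xi,\eta\}$, for then we may take $u$ and
$v$ to be multiples of $v_\xi$ and $v_\eta$, respectively.

Suppose first that $\Lambda_0$ is finite. Then $\cC\cap W$ is the polyhedral
cone in $W$ defined by the inequalities $\zeta\ge0$, for $\zeta\in\Lambda_0$.
All these inequalities are strict at $v_\xi+v_\eta$. By~\eqref{eq:rays}, every
facet of this cone is a ray, and so $\dim W=2$. The cone has only two extreme
rays, and hence $\Lambda_0$ has only two elements.

Suppose now that $\Lambda_0$ is infinite. We derive a contradiction. Choose a
sequence of distinct $\zeta_k\in\Lambda_0$ for which the span $W_1$ of the
vectors $v_k:=v_{\zeta_k}$ has the least possible dimension. Then every
subsequence of $(v_k)$ spans $W_1$. Rescale $v_k$ and $\zeta_k$, which only
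adds a constant to $\beta_{v_k,\zeta_k}$, and pass to a subsequence. In this
way, we may assume that $v_k\to v_\infty\ne0$ and that
$\zeta_k|_{W_1}\to\zeta_\infty\ne0$.

Since every subsequence spans $W_1$, the functional $\zeta_\infty$ vanishes at
only finitely many $v_j$. By~\eqref{eq:rays}, at most one $\zeta_j$ vanishes at
$v_\infty$. Discard these indices, and define
\begin{align*}
p_{jk}:=\zeta_j(v_k)\,\zeta_k(v_j).
\end{align*}
Then $p_{jj}=0$, and $p_{jk}>0$ for $j\ne k$. For each $j$, the sequence
$p_{jk}$ has a positive limit as $k\to\infty$.

By Lemma~\ref{lem:gap}, the singletons $\beta_{v_k,\zeta_k}$ have gaps
$\log p_{jk}$. They are not rigid. So, by Lemmas~\ref{lem:rigid}
and~\ref{lem:cycle}, there is a discrete subgroup of $\R$ containing
\begin{align*}
\log\frac{p_{ik}\,p_{jl}}{p_{jk}\,p_{il}},
\qquad\text{whenever $k,l\notin\{i,j\}$}.
\end{align*}
For fixed $i$ and $j$, this expression tends to zero as $k,l\to\infty$. Hence,
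$p_{ik}/p_{jk}$ is independent of $k$ once $k$ is large enough.

Define endomorphisms of $W_1$ by $T_j(w):=\zeta_j(w)v_j$, so that
$p_{jk}=\tr(T_jT_k)$. Choose $m$ such that every $T_j$ is in the span of
$T_1,\dots,T_m$. For large and distinct $k$ and $l$, we have just seen that
there is a $\lambda$ with $p_{ik}=\lambda p_{il}$ for all $i\le m$. By
linearity, this holds for all $i$. Taking $i=l$, we get $p_{lk}=0$, which is
the desired contradiction.
\end{proof}

The third step uses a linear relation between four singletons.

\begin{lemma}
\label{lem:all_rigid}
If the domain is not a triangle, then every pair is rigid.
\end{lemma}

\begin{proof}
Suppose that $\{\xi,\eta\}$ is not rigid, and take $u$ and $v$ from
Lemma~\ref{lem:summands}. Let $Z:=F_\xi\cap F_\eta$. By~(b), each $x\in\cC$ can
be written uniquely as
\begin{align*}
x=\xi(x)v+\eta(x)u+z,\qquad\text{with $z\in Z$}.
\end{align*}
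So $\cC$ is the direct sum of two rays and $Z$. The domain is not a triangle,
and so $\dim Z\ge2$.

Choose $\zeta\in\Lambda\setminus\{\xi,\eta\}$. It vanishes at $u$ and $v$, and
its restriction is extreme in the dual cone of $Z$. Since $\dim Z\ge2$, it
vanishes at some extreme vector $w$ of $Z$. For $x\in C$, we have
$M(v/x)=1/\xi(x)$, whereas $\zeta(x)$ and $M(w/x)$ depend only on $z$. Consider
the singletons
\begin{align*}
b_1:=\beta_{v,\eta},\qquad b_2:=\beta_{w,\eta},\qquad
b_3:=\beta_{v,\zeta},\qquad b_4:=\beta_{w,\zeta}.
\end{align*}
They satisfy $b_1=b_2+b_3-b_4$.

Given $x\in C$, define
\begin{align*}
y:=x+(e^r-1)\Big(\xi(x)v+\frac{w}{M(w/x)}\Big).
\end{align*}
Then $x\le y\le e^rx$, and so $d(x,y)\le r$. The functionals $\eta$ and $\zeta$
take the same values at $x$ and $y$. Also, $\xi(y)=e^r\xi(x)$. Since
$1/M(w/x)$ is the largest $\mu$ such that $\mu w\le z$, we have
$M(w/y)=e^{-r}M(w/x)$. It follows that $b_i(y)=b_i(x)-r$ for each $i$.

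By Lemmas~\ref{lem:balls} and~\ref{lem:chi}, $d'(x,y)\le r$ and
$b_i'(y)=b_i'(x)-r$. So $d'(x,y)=r$, and all four functions $b_i'$ decrease at
unit speed along a $d'$-geodesic from $x$ to $y$. At time $t\in[0,r]$ on this
geodesic, $b_i$ takes the value $G_{b_i,t}(b_i(x))$. Therefore,
\begin{align*}
G_{b_1,t}(b_1(x))
   =G_{b_2,t}(b_2(x))+G_{b_3,t}(b_3(x))-G_{b_4,t}(b_4(x)).
\end{align*}

Now keep $z$ fixed, and vary $\xi(x)$ and $\eta(x)$. Then $b_4(x)$ is constant,
while $b_2(x)$ and $b_3(x)$ take arbitrary independent values. By
Lemma~\ref{lem:pexider}, $G_{b_1,t}$ is affine. It commutes with translation
by $r$, and so it is a translation. By Lemma~\ref{lem:rigid}, $b_1$ is rigid.
This contradicts the choice of the pair.
\end{proof}

\begin{theorem}
\label{thm:hilbert}
Let $X$ be a Hilbert geometry whose domain is not a triangle. Every bijection
from $X$ onto an admissible space that conserves some $r>0$ is an isometry.
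\end{theorem}

\begin{proof}
Let $d'$ be the pulled-back metric. Let $\eta\in\Lambda$ and
$v\in F_\eta\setminus\{0\}$. By Lemmas~\ref{lem:coordinates}
and~\ref{lem:all_rigid}, $\xi(\psi^\eta_t(v))=e^t\xi(v)$ for all
$\xi\in\Lambda\setminus\{\eta\}$, and this is trivially true for $\xi=\eta$.
Since $\Lambda$ spans $V^*$, we get $\psi^\eta_t(v)=e^tv$. Thus
$\beta_{v,\eta}$ is rigid.

Let $x$ and $y$ lie on distinct rays of $C$. Set $m:=1/M(x/y)$, so that
$v:=y-mx$ is a non-zero boundary point. Suppose that $v$ is smooth, and take
$\eta\in\Lambda$ vanishing at~$v$. Then
\begin{align*}
\frac{\eta(x)}{\eta(y)}=M(x/y),
\qquad\text{and}\qquad
\frac{M(v/x)}{M(v/y)}=\frac{M(y/x)-m}{1-m/M(y/x)}=M(y/x).
\end{align*}
Hence $\beta_{v,\eta}(x)-\beta_{v,\eta}(y)=d(x,y)$.

By~(c), for each $x$, this covers a dense set of points $y$. Both sides of the
equation in Lemma~\ref{lem:enough} are continuous in $y$, and so it holds
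everywhere. We conclude that $d=d'$.
\end{proof}

\section{The triangle}
\label{sec:triangle}

In logarithmic coordinates, the Hilbert geometry of a triangle is the plane
with coordinates $(p,q)$ and the metric
\begin{align*}
d=\max\big(|\Delta p|,\,|\Delta q|,\,|\Delta(p+q)|\big),
\end{align*}
where $\Delta$ denotes the increment between the two points. The singletons of
a normed space are, up to additive constants, the extreme points of the dual
ball~\cite[Section~3]{W-inf}. Here these are $\pm p$, $\pm q$, and $\pm(p+q)$.

\begin{theorem}
\label{thm:triangle}
Every bijection between two Hilbert geometries that conserves some $r>0$ is an
isometry. On the other hand, for each $r>0$, the Hilbert geometry of a triangle
has a non-isometric bijection onto an admissible space that conserves $r$.
\end{theorem}

\begin{proof}
For the first statement, we may assume that both domains are triangles, since
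otherwise Theorem~\ref{thm:hilbert} applies to the map or to its inverse. Let
$b_1:=p$, $b_2:=q$, and $b_3:=-p-q$. By Lemma~\ref{lem:chi}, the functions
$b_i'=\chi_{b_i}\circ b_i$ are singletons of the target, and hence affine in
its logarithmic coordinates. Their sum is bounded, because $b_1+b_2+b_3=0$, and
so it is constant. Thus,
\begin{align*}
\chi_{b_1}(s)+\chi_{b_2}(t)+\chi_{b_3}(-s-t)
\end{align*}
is independent of $s$ and $t$. By Lemma~\ref{lem:pexider}, each $\chi_{b_i}$ is
affine, and so each $b_i$ is rigid. The same argument applies to the $-b_i$.
Lemma~\ref{lem:enough} now shows that the map is an isometry.

For the second statement, take a $C^1$ function $\phi\colon\R\to\R$ that is not
a translation, and satisfies $\phi'\ge1/2$ and $\phi(s+r)=\phi(s)+r$. Define
\begin{align*}
d':=\max\big(|\Delta p|,\,|\Delta q|,\,|\Delta\phi(p+q)|\big).
\end{align*}
The identity map conserves $r$. It is not an isometry, since $\phi$ increases
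the length of some interval. The metric $d'$ is proper, and its spheres are
boundaries of convex polygons. It remains to put any two distinct points on a
$d'$-line.

Let $D$ be their $d'$-distance, and write $s:=p+q$. We may assume that
$\Delta s\ge0$. Let $s(t)$, for $t\in[0,D]$, interpolate between the two values
of $s$ in such a way that $\phi(s(t))$ is affine in $t$. Then $0\le\dot s\le2$.
For $\lambda\in[0,1]$, consider the path that starts at the first point and
satisfies
\begin{align*}
\dot p=(1-\lambda)(\dot s-1)+\lambda,
\qquad
\dot q=\lambda(\dot s-1)+(1-\lambda).
\end{align*}
It is $1$-Lipschitz for $d'$. As $\lambda$ varies, the total change in $p$
ranges from $\Delta s-D$ to $D$. This range includes $\Delta p$, because
$\Delta p\le D$ and $\Delta q\le D$. So one of these paths is a geodesic
joining the two points.

Along this geodesic, one of $p$, $q$, and $\phi(p+q)$ changes at unit speed. In
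the first two cases, prolong it at both ends with velocity $\pm(1,-1)$. In the
third, prolong it with velocity $(1,1)/(2\phi'(p+q))$. With the appropriate
sign, the path remains $1$-Lipschitz and the same function keeps changing at
unit speed. The result is therefore a line.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Al}
A.~D. Aleksandrov,
Mappings of families of sets,
\emph{Soviet Math. Dokl.} 11 (1970), 376--380.

\bibitem{An1}
P.~D. Andreev,
A.~D. Alexandrov's problem for CAT(0)-spaces,
\emph{Siberian Math. J.} 47 (2006), 1--17.

\bibitem{An2}
P.~D. Andreev,
A.~D. Alexandrov's problem for non-positively curved spaces in the sense of
Busemann,
\emph{Russian Math. (Iz. VUZ)} 54 (2010), no.~9, 7--29.

\bibitem{BBGLW}
P.~Balister, B.~Bollob\'as, K.~Gunderson, I.~Leader, and M.~Walters,
Random geometric graphs and isometries of normed spaces,
\emph{Trans. Amer. Math. Soc.} 370 (2018), 7361--7389.

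\bibitem{BQ}
F.~S. Beckman and D.~A. Quarles, Jr.,
On isometries of Euclidean spaces,
\emph{Proc. Amer. Math. Soc.} 4 (1953), 810--815.

\bibitem{Be}
V.~N. Berestovskii,
Isometries in Aleksandrov spaces of curvature bounded above,
\emph{Illinois J. Math.} 46 (2002), 645--656.

\bibitem{Bo}
B.~H. Bowditch,
Large-scale rank and rigidity of the Teichm\"uller metric,
\emph{J. Topol.} 9 (2016), 985--1020.

\bibitem{EK}
C.~J. Earle and I.~Kra,
On isometries between Teichm\"uller spaces,
\emph{Duke Math. J.} 41 (1974), 583--591.

\bibitem{EMR}
A.~Eskin, H.~Masur, and K.~Rafi,
Rigidity of Teichm\"uller space,
\emph{Geom. Topol.} 22 (2018), 4259--4306.

\bibitem{FM}
B.~Farb and D.~Margalit,
\emph{A primer on mapping class groups},
Princeton University Press, 2012.

\bibitem{GM}
F.~P. Gardiner and H.~Masur,
Extremal length geometry of Teichm\"uller space,
\emph{Complex Variables Theory Appl.} 16 (1991), 209--237.

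\bibitem{HM}
J.~Hubbard and H.~Masur,
Quadratic differentials and foliations,
\emph{Acta Math.} 142 (1979), 221--274.

\bibitem{KS}
P.~Kelly and E.~Straus,
Curvature in Hilbert geometries,
\emph{Pacific J. Math.} 8 (1958), 119--125.

\bibitem{Ke}
S.~P. Kerckhoff,
The asymptotic geometry of Teichm\"uller space,
\emph{Topology} 19 (1980), 23--41.

\bibitem{LW}
B.~Lemmens and C.~Walsh,
Isometries of polyhedral Hilbert geometries,
\emph{J. Topol. Anal.} 3 (2011), 213--241.

\bibitem{Ma}
H.~Masur,
On a class of geodesics in Teichm\"uller space,
\emph{Ann. of Math.} 102 (1975), 205--221.

\bibitem{Ot}
J.-P. Otal,
Sur la g\'eom\'etrie symplectique de l'espace des g\'eod\'esiques d'une
vari\'et\'e \`a courbure n\'egative,
\emph{Rev. Mat. Iberoamericana} 8 (1992), 441--456.

\bibitem{RS}
Th.~M. Rassias and P.~\v Semrl,
On the Mazur--Ulam theorem and the Aleksandrov problem for unit distance
preserving mappings,
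\emph{Proc. Amer. Math. Soc.} 118 (1993), 919--925.

\bibitem{Ri}
M.~A. Rieffel,
Group $C^*$-algebras as compact quantum metric spaces,
\emph{Doc. Math.} 7 (2002), 605--651.

\bibitem{Roc}
R.~T. Rockafellar,
\emph{Convex analysis},
Princeton University Press, 1970.

\bibitem{Ro}
H.~L. Royden,
Automorphisms and isometries of Teichm\"uller space,
in \emph{Advances in the theory of Riemann surfaces},
Ann. of Math. Studies 66, Princeton University Press, 1971, 369--383.

\bibitem{W-hil}
C.~Walsh,
The horofunction boundary of the Hilbert geometry,
\emph{Adv. Geom.} 8 (2008), 503--529.

\bibitem{W-inf}
C.~Walsh,
Hilbert and Thompson geometries isometric to infinite-dimensional Banach
spaces,
\emph{Ann. Inst. Fourier} 68 (2018), 1831--1877.

\bibitem{W-teich}
C.~Walsh,
The asymptotic geometry of the Teichm\"uller metric,
\emph{Geom. Dedicata} 200 (2019), 115--152.

\end{thebibliography}

\end{document}
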